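\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\C{{\mathcal C}}
\def\M{{\mathcal M}}
\def\ep{\varepsilon}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the expected Euler characteristic approximation for Gaussian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be jointly Gaussian, centered, unit-variance smooth fields on compact rectangles $T$ and $S$. Cheng and Xiao (2024) proved that the probability that both suprema exceed $u$ equals the expected Euler characteristic of $\{X\ge u\}\times\{Y\ge u\}$, up to a super-exponentially small error. We give a short proof of this theorem, under weaker assumptions. Apart from a negligible contribution, a high excursion brings $(X,Y)/u$ close in $C^2$ to one of an explicit family of deterministic profiles. Near these profiles, a concavity argument shows that the Euler characteristic is exactly the indicator of the excursion event.
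\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian vector fields, joint excursion probability, Euler characteristic, Kac--Rice formula, Gaussian regression, super-exponentially small.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 60G70.}

\section{Introduction}

The tail of the supremum of a real-valued Gaussian field can be approximated by several well-developed methods, described in the books of Piterbarg \cite{Pit}, Adler and Taylor \cite{AT} and Aza\"is and Wschebor \cite{AW}. For smooth fields of unit variance, Taylor, Takemura and Adler \cite{TTA} showed that the expected Euler characteristic (EEC) of the excursion set gives an approximation with exponentially small relative error. Less is known for vector fields. Debicki et al.\ obtained logarithmic asymptotics in \cite{DKMR} and exact asymptotics for certain processes on the line in \cite{DHJT}, while Zhou and Xiao \cite{ZX} treated non-smooth bivariate fields by the double sum method.

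The smooth bivariate case is due to Cheng and Xiao \cite{CX}. For fields $X$ and $Y$ on rectangles $T$ and $S$, with maximal cross-correlation $R$, they proved that for some $\alpha>0$,
\begin{equation}\label{eq:intro}
\P\Big\{\sup_{t\in T}X(t)\ge u,\ \sup_{s\in S}Y(s)\ge u\Big\}=\E\{\chi(A_u)\}+o\big(e^{-u^2/(1+R)-\alpha u^2}\big),
\end{equation}
where $A_u=\{(t,s):X(t)\ge u,\ Y(s)\ge u\}$. Their proof, the only one we know of, applies the Bonferroni inequality to counts of local maxima. It then requires three-point Kac--Rice estimates for factorial moments, for separated faces and for adjacent faces. The first and last of these are singular near the diagonal, and are handled by adapting arguments from \cite{Pit2} and \cite{CX16}. A further estimate is needed to pass from local maxima to the Euler characteristic.

The purpose of this paper is to prove \eqref{eq:intro} without any of these estimates. The proof consists of a regression bound (Lemma \ref{lem:gauss}) and a calculus lemma (Lemma \ref{lem:peak}), joined by the first-moment Kac--Rice formula. All faces are treated at once, and no Gaussian density involving two points of the same field appears. As a result, the H\"older condition and most of the non-degeneracy assumed in \cite{CX} can be dropped. The two simplified approximations of \cite{CX} follow from the same lemmas. As in \cite{CX}, the constant $\alpha$ is not explicit.

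Several of the ideas have earlier sources. Bounding the error path by path by a count of exceptional critical points, and then regressing on the value of the field, is the strategy of \cite{TTA}. There the exceptional points are detected by an auxiliary field with a diagonal singularity, which we replace by a neighborhood in $C^2$. Describing a field near a high peak by regression is the classical Slepian model; see Lindgren \cite{Lin}. Most likely shapes of high excursions were studied through large deviations by Adler, Moldavskaya and Samorodnitsky \cite{AMS}. Cheng, He and Shi \cite{CHS} showed that a real-valued unit-variance field is strictly concave around a high interior peak, except with conditional probability $O(e^{-cu^2})$. From \cite{CX} we take the use of the conditional variance of $X(t)+Y(s)$, and the curvature computation reproduced in Proposition \ref{prop:profile}.

Section \ref{sec:notation} fixes the notations and assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:plan} reduces the problem to two steps, which are carried out in Sections \ref{sec:small} and \ref{sec:peak} and combined in Section \ref{sec:proof}. Section \ref{sec:example} gives an example.

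\section{Notations and assumptions}\label{sec:notation}

Let $T=\prod_{i=1}^N[a_i,b_i]$ and $S=\prod_{i=1}^N[a_i',b_i']$, with $a_i<b_i$ and $a_i'<b_i'$. Throughout, $\{(X(t),Y(s)):t\in T,\ s\in S\}$ is a centered Gaussian vector field whose components have unit variance. Put
\[
r(t,s)=\E\{X(t)Y(s)\},\qquad R=\max_{T\times S}r,\qquad \M=\{(t,s)\in T\times S:r(t,s)=R\}.
\]
Subscripts on functions denote partial derivatives. The symbols $\prec0$ and $\preceq0$ mean negative definite and negative semi-definite. Definitions made for $T$ apply equally to $S$.

The rectangle $T$ is the disjoint union of its relatively open faces. On a face $K$, the coordinates with indices in a set $\sigma(K)$ range over open intervals. For $j\notin\sigma(K)$, either $t_j=b_j$ on $K$, and we put $\ep_j^*=1$, or $t_j=a_j$ on $K$, and we put $\ep_j^*=-1$. We write $\nabla f_{|K}$ and $\nabla^2f_{|K}$ for the gradient and Hessian in the coordinates $\sigma(K)$. If $K$ is a vertex, conditions on $\nabla f_{|K}$ are void, $\det\nabla^2f_{|K}=1$, and integration over $K$ means evaluation.

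For $(t,s)\in\M$, let
\[
I_X(t,s)=\Big\{i:\frac{\partial r}{\partial t_i}(t,s)=0\Big\},\qquad I_Y(t,s)=\Big\{i:\frac{\partial r}{\partial s_i}(t,s)=0\Big\}.
\]
We use the following conditions.
\begin{itemize}
\item[({\bf A}1)] $X,Y\in C^2(\R^N)$ almost surely.
\item[({\bf A}2)] The vector $(X(t),\nabla X(t),Y(s),\nabla Y(s))$ is non-degenerate for all $(t,s)\in T\times S$. Moreover, $\E\{X(t)X(t')\}<1$ for distinct $t,t'\in T$, and $\E\{Y(s)Y(s')\}<1$ for distinct $s,s'\in S$.
\item[({\bf A}3)] If $(t,s)\in\M$, the face containing $t$ has dimension at most $N-2$, and $I_X(t,s)$ has at least two elements, then
\begin{equation}\label{eq:A3}
\Big(\frac{\partial^2r}{\partial t_i\partial t_j}(t,s)\Big)_{i,j\in I_X(t,s)}\preceq0.
\end{equation}
The same holds with the roles of $(X,t)$ and $(Y,s)$ exchanged.
\end{itemize}
These follow from conditions (H1)--(H3) of \cite{CX}. Indeed, (H1) is ({\bf A}1) together with a mean-square H\"older condition on the second derivatives. Condition (H2) requires joint non-degeneracy of the values, gradients and Hessians of one field at two distinct points and of the other field at one point, which implies ({\bf A}2). Condition (H3) is ({\bf A}3). Note that $|R|<1$ by ({\bf A}2).

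By ({\bf A}1), $W=(X,Y)$ is a centered Gaussian element of the separable Banach space $\B=C^2(T)\times C^2(S)$. Its norm $\|\cdot\|$ is the largest of the sup norms of the derivatives of order at most two. Fernique's theorem \cite{Fer} provides $\kappa>0$ such that
\begin{equation}\label{eq:fernique}
M:=\E\{e^{\kappa\|W\|^2}\}<\infty.
\end{equation}
In particular, the fields and their first two derivatives are continuous in $L^2$, and covariances may be differentiated under the expectation.

To each $(t^*,s^*)\in\M$ we attach the \emph{profile}
\begin{equation}\label{eq:profile}
(m^X,m^Y)=\frac{\E\{[X(t^*)+Y(s^*)]\,W\}}{1+R}\in\B.
\end{equation}
It is the conditional mean of $W$ given $X(t^*)+Y(s^*)=2$. Let $\Gamma\subset\B$ be the set of all profiles.

\begin{proposition}\label{prop:profile}
Assume $({\bf A}1)$--$({\bf A}3)$. Let $(t^*,s^*)\in\M$, $m=m^X$ and $I=I_X(t^*,s^*)$. Then $m(t^*)=1$, $m<1$ on $T\setminus\{t^*\}$, and
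\[
\{i:m_i(t^*)=0\}=I,\qquad (m_{ij}(t^*))_{i,j\in I}\prec0.
\]
The analogous statements hold for $m^Y$.
\end{proposition}

\begin{proof}
We have $(1+R)m(t)=\E\{X(t)X(t^*)\}+r(t,s^*)$, so the first two claims follow from ({\bf A}2) and $r\le R$. Differentiating $\E\{X(t)^2\}=1$ once and twice gives
\[
(1+R)\nabla m(t^*)=\nabla_tr(t^*,s^*),\qquad (1+R)\nabla^2m(t^*)=-\Cov(\nabla X(t^*))+\nabla_t^2r(t^*,s^*).
\]
Since $\Cov(\nabla X(t^*))$ is positive definite, it remains to check \eqref{eq:A3} at $(t^*,s^*)$ in the cases not covered by ({\bf A}3). In those cases $t_i^*\in\{a_i,b_i\}$ for at most one $i\in I$. Thus, for any vector $e$ supported on $I$, one of $\pm e$ points from $t^*$ into $T$. In that direction $r(\cdot,s^*)$ has a maximum at $t^*$ and zero first derivative, so $e^T\nabla_t^2r(t^*,s^*)e\le0$.
\end{proof}

\section{Main results}\label{sec:main}

Let $f\in C^2(T)$. A point $t$ of a face $K$ is \emph{critical} if $\nabla f_{|K}(t)=0$. It is \emph{outward} if, in addition, $\ep_j^*f_j(t)\ge0$ for all $j\notin\sigma(K)$. Equivalently, $t$ is outward if
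\begin{equation}\label{eq:outward}
\langle\nabla f(t),t'-t\rangle\le0\quad\text{for all }t'\in T.
\end{equation}
Every maximizer of $f$ is outward. The \emph{sign} of a critical point $t\in K$ is $\sgn\det(-\nabla^2f_{|K}(t))$. Let $\C(f)$ be the set of critical points with $f(t)\ge1$, and let $\nu(f)$ be the sum of the signs of the outward points of $\C(f)$.

Morse's theorem for rectangles \cite[Corollary 9.3.5 and pp.~211--212]{AT} reads as follows. Suppose that $f\in C^2(\R^N)$ and that every critical point $t\in K$ satisfies
\[
f(t)\ne1,\qquad f_j(t)\ne0\ \text{ for }j\notin\sigma(K),\qquad \det\nabla^2f_{|K}(t)\ne0.
\]
Then $\C(f)$ is finite and $\chi(\{t\in T:f(t)\ge1\})=\nu(f)$.

For fixed $u>0$, the functions $X/u$ and $Y/u$ meet these requirements almost surely. This follows from ({\bf A}1), ({\bf A}2) and two Bulinskaya lemmas for a $C^1$ Gaussian field $F$ on an open subset of $\R^d$ with each $F(t)$ non-degenerate. If $F$ has values in $\R^{d+1}$, then almost surely it misses any given point \cite[Lemma 11.2.10]{AT}. If $F$ has values in $\R^d$, then almost surely its Jacobian is nonzero at all its zeros \cite[Section 2]{AAL}. We apply the first lemma to $(\nabla X_{|K},X)$ and $(\nabla X_{|K},X_j)$, and the second to $\nabla X_{|K}$, and likewise for $Y$. Since $\chi$ is multiplicative, the set $A_u=\{(t,s)\in T\times S:X(t)\ge u,\ Y(s)\ge u\}$ satisfies
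\begin{equation}\label{eq:morse}
\chi(A_u)=\nu(X/u)\,\nu(Y/u)\quad\text{a.s.}
\end{equation}

For faces $K$ of $T$ and $L$ of $S$, and $(t,s)\in K\times L$, write
\[
V=V(t,s)=(\nabla X_{|K}(t),\nabla Y_{|L}(s)),\qquad D=D(t,s)=\det\nabla^2X_{|K}(t)\,\det\nabla^2Y_{|L}(s).
\]
Thus $D$ is the Jacobian of $V$. Let $p_V$ be the density of $V$, equal to $1$ if both faces are vertices. For index sets $A\subset\sigma(K)^c$ and $B\subset\sigma(L)^c$, define
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_u(K,L;A,B)=(-1)^{\dim K+\dim L}&\int_K\int_L\E\big\{D\,\one_{\{X(t)\ge u,\ \ep_j^*X_j(t)\ge0\ \forall j\in A\}}\\
&\times\one_{\{Y(s)\ge u,\ \ep_j^*Y_j(s)\ge0\ \forall j\in B\}}\,\big|\,V=0\big\}\,p_V(0)\,ds\,dt.
\end{split}
\end{equation}
Finally, let
\[
E_u=\Big\{\sup_{t\in T}X(t)\ge u,\ \sup_{s\in S}Y(s)\ge u\Big\}.
\]
The next three theorems contain Theorems 3.1--3.3 of \cite{CX}, in the numbering of the arXiv version.

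\begin{theorem}\label{thm:main}
Under $({\bf A}1)$--$({\bf A}3)$, there is $\alpha>0$ such that, as $u\to\infty$,
\[
\P(E_u)=\E\{\chi(A_u)\}+o\big(e^{-u^2/(1+R)-\alpha u^2}\big).
\]
Moreover, for $u>0$,
\[
\E\{\chi(A_u)\}=\sum_{K,L}\Psi_u(K,L;\sigma(K)^c,\sigma(L)^c),
\]
where $K$ and $L$ run over all faces of $T$ and $S$.
\end{theorem}

The outward constraints can be omitted if $r$ has nonzero normal derivatives wherever it is maximal.

\begin{theorem}\label{thm:boundary}
Assume $({\bf A}1)$ and $({\bf A}2)$. Suppose that $I_X(t,s)=\sigma(K)$ and $I_Y(t,s)=\sigma(L)$ whenever $(t,s)\in\M\cap(K\times L)$. Then there is $\alpha>0$ such that, as $u\to\infty$,
\[
\P(E_u)=\sum_{K,L}\Psi_u(K,L;\emptyset,\emptyset)+o\big(e^{-u^2/(1+R)-\alpha u^2}\big).
\]
\end{theorem}

If $r$ has a single maximizer, only some of the faces around it are needed.

\begin{theorem}\label{thm:unique}
Assume $({\bf A}1)$--$({\bf A}3)$ and $\M=\{(t^*,s^*)\}$. Write $I_X=I_X(t^*,s^*)$ and $I_Y=I_Y(t^*,s^*)$. Then there is $\alpha>0$ such that, as $u\to\infty$,
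\[
\P(E_u)=\sum_{K,L}\Psi_u\big(K,L;I_X\setminus\sigma(K),I_Y\setminus\sigma(L)\big)+o\big(e^{-u^2/(1+R)-\alpha u^2}\big),
\]
where the sum is restricted to faces with $t^*\in\bar K$, $\sigma(K)\subset I_X$, $s^*\in\bar L$ and $\sigma(L)\subset I_Y$.
\end{theorem}

\section{Plan of the proofs}\label{sec:plan}

A function of $u$ is \emph{super-exponentially small} if it is $o(e^{-u^2/(1+R)-\alpha u^2})$ for some $\alpha>0$. Let
\[
N_u=\#\C(X/u)\cdot\#\C(Y/u)
\]
be the number of pairs of critical points above level $u$. Then $|\chi(A_u)|\le N_u$ by \eqref{eq:morse}, and $\one_{E_u}\le N_u$ because maximizers are critical. Suppose that $U\subset\B$ is an open set such that
\begin{equation}\label{eq:good}
\nu(f)\,\nu(g)=\one_{\{\max f\ge1,\ \max g\ge1\}}\quad\text{for all }(f,g)\in U.
\end{equation}
Then $\chi(A_u)=\one_{E_u}$ almost surely on $\{W/u\in U\}$, and therefore
\begin{equation}\label{eq:key}
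\big|\P(E_u)-\E\{\chi(A_u)\}\big|\le2\,\E\{N_u\one_{\{W/u\notin U\}}\}.
\end{equation}
It thus suffices to show that (i) the right side of \eqref{eq:key} is super-exponentially small for every open $U\supset\Gamma$, and (ii) some open $U\supset\Gamma$ satisfies \eqref{eq:good}. Step (i) does not use ({\bf A}3), and step (ii) is deterministic.

\section{Estimation of the super-exponentially small term}\label{sec:small}

In this section we assume ({\bf A}1) and ({\bf A}2).

\subsection{The Kac--Rice formula}

Fix faces $K$ and $L$. Conditioning on $V=0$ is always understood by regression, that is, $W$ is given the law of $W-\E\{W|V\}$. For each $q\ge1$,
\begin{equation}\label{eq:bounded}
\sup_{K\times L}p_V(0)<\infty,\qquad\sup_{K\times L}\E\{|D|^q\,|\,V=0\}<\infty.
\end{equation}
The first bound follows from ({\bf A}2) and the compactness of $\bar K\times\bar L$. The second holds because $D$ is a fixed polynomial in centered Gaussian variables of bounded variance, and conditioning does not increase variances.

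We use the Kac--Rice formula with weights: for every bounded Borel function $G$ on $K\times L\times\B$,
\begin{equation}\label{eq:KR}
\E\bigg\{\sum_{(t,s)\in K\times L:\,V(t,s)=0}G(t,s,W)\bigg\}=\int_K\int_L\E\{|D|\,G(t,s,W)\,|\,V=0\}\,p_V(0)\,ds\,dt.
\end{equation}
For bounded continuous $G$, and on compact subsets of $K\times L$, this is \cite[Theorem 6.4]{AW}, with $W$ and its first two derivatives as the auxiliary field. That theorem requires $V$ to be a $C^1$ Gaussian field with each $V(t,s)$ non-degenerate and almost surely no zero at which $D=0$. These requirements hold by ({\bf A}1), ({\bf A}2) and Section \ref{sec:main}. Exhausting $K\times L$ by compact sets and using \eqref{eq:bounded}, we see that the two sides of \eqref{eq:KR} are integrals of $G$ against finite Borel measures. These measures agree on bounded continuous functions, so they coincide. For a pair of vertices, \eqref{eq:KR} is trivial.

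\subsection{Concentration near the profiles}

\begin{lemma}\label{lem:gauss}
Let $U\subset\B$ be an open set containing $\Gamma$, and let $K$, $L$ be faces of $T$, $S$. There are $C,\beta>0$ such that, for all $(t,s)\in K\times L$ and $u>0$,
\begin{equation}\label{eq:gauss}
\P\{X(t)+Y(s)\ge2u,\ W/u\notin U\,|\,V(t,s)=0\}\le Ce^{-u^2/(1+R)-\beta u^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{2/(1+R)}$. For $(t,s)\in K\times L$, let $\xi=X(t)+Y(s)$ and $\tau=\Var(\xi|V)^{1/2}$. Then
\begin{equation}\label{eq:tau}
0<\tau^2\le\Var(\xi)=2+2r(t,s)\le4/\rho^2.
\end{equation}
By Gaussian regression,
\[
\xi=\E\{\xi|V\}+\tau\eta,\qquad W=\E\{W|V\}+\eta h+Z,\qquad h=\E\{\eta W\}\in\B,
\]
where $\eta$ is standard normal and $V$, $\eta$, $Z$ are independent. Hence the left side of \eqref{eq:gauss} is the probability of the event
\begin{equation}\label{eq:event}
\{\tau\eta\ge2u,\ (\eta h+Z)/u\notin U\}.
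\end{equation}
Since $W-Z$ is centered and independent of $Z$, Jensen's inequality and \eqref{eq:fernique} give $\E\{e^{\kappa\|Z\|^2}\}\le M$.

We claim that there is $\delta>0$, independent of $(t,s)$, such that for $a\in\R$ and $z\in\B$,
\begin{equation}\label{eq:claim}
2/\tau\le a\le\rho+\delta\ \text{ and }\ \|z\|\le\delta\quad\Longrightarrow\quad ah+z\in U.
\end{equation}
Otherwise, for each $n$ there are $(t_n,s_n)$, $a_n$ and $z_n$ violating \eqref{eq:claim} with $\delta=1/n$. Passing to a subsequence, assume that $(t_n,s_n)\to(t^*,s^*)\in T\times S$. By \eqref{eq:tau} we have $\rho\le2/\tau_n\le a_n\le\rho+1/n$, so $a_n\to\rho$ and $\tau_n\to2/\rho$. Using \eqref{eq:tau} again, we get $r(t^*,s^*)=R$ and
\[
\E\{(\xi_n-\tau_n\eta_n)^2\}=\Var(\xi_n)-\tau_n^2\to0.
\]
Thus $\tau_n\eta_n\to X(t^*)+Y(s^*)$ in $L^2$, while $a_n/\tau_n\to\rho^2/2=1/(1+R)$. Since $\E\{\|W\|^2\}<\infty$, the Cauchy--Schwarz inequality yields
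\[
a_nh_n+z_n=\frac{a_n}{\tau_n}\E\{\tau_n\eta_nW\}+z_n\longrightarrow\frac{\E\{[X(t^*)+Y(s^*)]\,W\}}{1+R}\quad\text{in }\B.
\]
The limit lies in $\Gamma\subset U$, whereas the sequence lies in the closed set $\B\setminus U$. This contradiction proves the claim.

Apply \eqref{eq:claim} with $a=\eta/u$ and $z=Z/u$. On the event \eqref{eq:event} we have $\eta\ge2u/\tau\ge\rho u$, and either $\eta>(\rho+\delta)u$ or $\|Z\|>\delta u$. By independence, its probability is at most
\[
\P\{\eta>(\rho+\delta)u\}+\P\{\eta\ge\rho u\}\,\P\{\|Z\|>\delta u\}\le e^{-\rho^2u^2/2}\big(e^{-\rho\delta u^2}+Me^{-\kappa\delta^2u^2}\big).
\]
As $\rho^2/2=1/(1+R)$, this is \eqref{eq:gauss} with $C=1+M$ and $\beta=\min\{\rho\delta,\kappa\delta^2\}$.
\end{proof}

\begin{proposition}\label{prop:small}
For every open set $U\supset\Gamma$, $\E\{N_u\one_{\{W/u\notin U\}}\}$ is super-exponentially small.
\end{proposition}

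\begin{proof}
By \eqref{eq:KR}, the contribution of the faces $K$ and $L$ is
\[
\int_K\int_L\E\big\{|D|\,\one_{\{X(t)\ge u,\ Y(s)\ge u,\ W/u\notin U\}}\,\big|\,V=0\big\}\,p_V(0)\,ds\,dt.
\]
By H\"older's inequality, \eqref{eq:bounded} and Lemma \ref{lem:gauss}, for each $q>1$ this is at most
\[
C_q\exp\Big\{-\Big(1-\frac1q\Big)\Big(\frac1{1+R}+\beta\Big)u^2\Big\}.
\]
For $q$ large, the coefficient of $-u^2$ exceeds $1/(1+R)$. Summing over the finitely many pairs of faces completes the proof.
\end{proof}

\section{Critical points of functions near a profile}\label{sec:peak}

\begin{lemma}\label{lem:peak}
Assume $({\bf A}1)$--$({\bf A}3)$. Let $(t^*,s^*)\in\M$, $m=m^X$ and $I=I_X(t^*,s^*)$. Every $f$ sufficiently close to $m$ in $C^2(T)$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] If $t\in\C(f)$ lies on the face $K$, then $t^*\in\bar K$, $\sigma(K)\subset I$, and $\ep_j^*f_j(t)>0$ for all $j\notin I$.
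\item[{\rm(ii)}] $\nu(f)=\one_{\{\max f\ge1\}}$.
\end{itemize}
The analogous statements hold near $m^Y$.
\end{lemma}

\begin{proof}
Let $Q$ be the intersection of $T$ with an open ball centered at $t^*$. By Proposition \ref{prop:profile}, we can take the ball so small that $Q$ meets only faces whose closure contains $t^*$, and that on $\bar Q$ we have $m_j\ne0$ for $j\notin I$ and $(m_{ij})_{i,j\in I}\prec0$. Also, $m<1$ on the compact set $T\setminus Q$. Hence every $f$ close enough to $m$ satisfies
\begin{equation}\label{eq:stable}
f<1\ \text{ on }T\setminus Q,\qquad m_j(t^*)f_j>0\ \text{ on }Q\ \ (j\notin I),\qquad(f_{ij})_{i,j\in I}\prec0\ \text{ on }Q.
\end{equation}

(i) Since $f(t)\ge1$, we have $t\in Q$, and so $t^*\in\bar K$. Let $j\notin I$. Then $f_j(t)\ne0$, so $j\notin\sigma(K)$. The $j$th coordinate is therefore constant on $\bar K$, which gives $t_j=t_j^*$. As $t^*$ maximizes $m$, we have $\ep_j^*m_j(t^*)\ge0$, and \eqref{eq:stable} gives $\ep_j^*f_j(t)>0$.

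(ii) If $\max f<1$, then $\C(f)$ is empty. Otherwise a maximizer $t$ of $f$ is an outward point of $\C(f)$. Its sign is $+1$, by \eqref{eq:stable} and $\sigma(K)\subset I$. Suppose that $t'\ne t$ is another outward point of $\C(f)$. By the proof of (i), both points lie in the convex set $Q$ and $t_j=t_j'=t_j^*$ for $j\notin I$. So $f$ is strictly concave on the segment joining them, and
\[
\langle\nabla f(t),t'-t\rangle+\langle\nabla f(t'),t-t'\rangle>0.
\]
Both terms are nonpositive by \eqref{eq:outward}, a contradiction. Thus $\nu(f)=1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Let $\Phi_u(K,L;A,B)$ be the sum of the products of the signs of $t$ and $s$, taken over all $t\in\C(X/u)\cap K$ and $s\in\C(Y/u)\cap L$ such that $\ep_j^*X_j(t)\ge0$ for $j\in A$ and $\ep_j^*Y_j(s)\ge0$ for $j\in B$. The product of the two signs is $(-1)^{\dim K+\dim L}\sgn D$, so \eqref{eq:KR} gives
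\begin{equation}\label{eq:mean}
\E\{\Phi_u(K,L;A,B)\}=\Psi_u(K,L;A,B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each profile $(m^X,m^Y)$, take the product of open neighborhoods of $m^X$ and $m^Y$ on which Lemma \ref{lem:peak} holds. Let $U$ be the union of these products. Then $U$ is open, contains $\Gamma$, and satisfies \eqref{eq:good}. The approximation follows from \eqref{eq:key} and Proposition \ref{prop:small}. By \eqref{eq:morse}, $\chi(A_u)=\sum_{K,L}\Phi_u(K,L;\sigma(K)^c,\sigma(L)^c)$ almost surely, so the formula for $\E\{\chi(A_u)\}$ follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:boundary} and \ref{thm:unique}]
The hypothesis of Theorem \ref{thm:boundary} implies ({\bf A}3), since $r$ has a negative semi-definite Hessian along any face containing a maximizer. So in both cases we may take $U$ as above. Let $\Sigma_u$ be the sum in the theorem, with $\Phi_u$ in place of $\Psi_u$. Then $|\Sigma_u|\le N_u$. We check that $\Sigma_u=\nu(X/u)\nu(Y/u)$ when $W/u\in U$.

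For Theorem \ref{thm:unique}, Lemma \ref{lem:peak}(i) says that the omitted faces contain no critical point above $u$, and that the omitted constraints hold automatically.

For Theorem \ref{thm:boundary}, suppose that $W/u$ lies in the neighborhood attached to $(t^*,s^*)$, and let $K^*$ be the face containing $t^*$. If $t\in\C(X/u)\cap K$, then Lemma \ref{lem:peak}(i) gives $\sigma(K^*)\subset\sigma(K)\subset I=\sigma(K^*)$. Thus $\sigma(K)=I$, and the same lemma shows that $t$ is outward. The argument for $Y$ is identical.

In both cases $|\one_{E_u}-\Sigma_u|\le2N_u\one_{\{W/u\notin U\}}$ by \eqref{eq:good}. Take expectations and apply \eqref{eq:mean} and Proposition \ref{prop:small}.
\end{proof}

\begin{remark}
Condition ({\bf A}3) is used only to obtain the negative definiteness in Proposition \ref{prop:profile}, so that property may be assumed in its place. Cheng \cite{Cheng} uses the corresponding condition for real-valued fields of non-constant variance.
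\end{remark}

\section{An example}\label{sec:example}

Let $T=S=[0,1]$ and $0<R<1$. For independent standard normal variables $\zeta_1,\dots,\zeta_4$, put
\[
X(t)=\zeta_1\cos t+\zeta_2\sin t,\qquad Y(s)=R\,X(s)+\sqrt{1-R^2}\,(\zeta_3\cos s+\zeta_4\sin s).
\]
Since $X''=-X$, condition (H2) of \cite{CX} fails. However, $(X(t),X'(t),Y(s),Y'(s))$ is an invertible linear image of $(\zeta_1,\dots,\zeta_4)$, and both fields have covariance $\cos(t-t')$. Thus ({\bf A}1) and ({\bf A}2) hold. Condition ({\bf A}3) is void because $N=1$, so Theorem \ref{thm:main} applies. Here $r(t,s)=R\cos(t-s)$, the set $\M$ is the diagonal, and the profile attached to $(t^*,t^*)$ is $m^X=m^Y=\cos(\cdot-t^*)$.

\end{document}
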